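\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\lxr}{\longrightarrow}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\bD}{\mathbb D}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
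\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\real}{\mathsf{real}}
\DeclareMathOperator{\tria}{\mathsf{tria}}

\begin{document}
\title{Realisation functors and derived Morita theory via double complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Psaroudakis and Vit\'oria described derived equivalences of abelian categories with a projective generator or an injective cogenerator in terms of large tilting and cotilting objects. We give an elementary proof of their theorem. The equivalence is obtained by taking total complexes of ordinary double complexes. One application of the octahedral axiom reduces the necessary lifting problem to the case of a single cycle, and this case is solved like the comparison theorem for resolutions. No filtered derived category, Frobenius model or higher category is used. The converse implication, originally stated for module categories, is proved for abelian categories with a projective generator and, dually, with an injective cogenerator.
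\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Motivation}
By a theorem of Rickard (\cite{Rick}), two rings are derived equivalent precisely when one is the endomorphism ring of a tilting complex over the other. Psaroudakis and Vit\'oria (\cite{PV}) extended this to abelian categories, allowing tilting objects that are not compact and replacing the endomorphism ring by the heart $\Hcal$ of a t-structure in $\sD(\A)$. The difficult step is the construction of a \textit{realisation functor}, that is, a triangle functor $\sD^b(\Hcal)\lxr\sD(\A)$ extending the inclusion of $\Hcal$. One would like to send a complex over $\Hcal$ to its total complex. However, its differentials are only fractions, and they only square to zero in $\sD(\A)$. We show that very little is needed to get around this obstacle.

\subsection{The main result in context}
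We prove the following theorem, whose terminology is recalled in Section~\ref{sec prelim}.\medskip

\noindent\textbf{Theorem A} (\ref{main}) \textit{Let $\A$ be an abelian category whose derived category is TR5 (respectively, TR5*), and let $\B$ be an abelian category with a projective generator (respectively, an injective cogenerator). Each of the following conditions implies the next.
\begin{enumerate}
\item Some triangle equivalence $\sD(\B)\lxr\sD(\A)$ is restrictable.
\item $\B$ is equivalent to the heart $\Hcal_M$ of a bounded tilting (respectively, cotilting) object $M$ of $\sD(\A)$.
\item $\sD^b(\B)$ and $\sD^b(\A)$ are triangle equivalent.
\end{enumerate}
If $\A$ also has a projective generator (respectively, an injective cogenerator), then \textnormal{(iii)} implies \textnormal{(ii)}.}\medskip

This contains \cite[Theorem A]{PV}, where the last assertion is made only in the tilting case and for $\A$ a module category. The form above also covers cotilting objects over any Grothendieck category. We do not treat the results of \cite{PV} on standard forms and on recollements.

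The proof in \cite{PV} uses the realisation functor of \cite{BBD,B}. It requires a filtered enhancement, a t-structure on that enhancement, an identification of its heart with $\sC^b(\Hcal)$, and a separate argument that the resulting functor preserves triangles (the appendix to \cite{PV} by Cabezuelo Fern\'andez and Schn\"urer). Realisation functors can also be obtained from stable derivators (\cite{Vir}, which proves unbounded versions of the theorem for Grothendieck categories) or from the universal property of the bounded derived $\infty$-category (\cite{BCKW}).

The simplest earlier construction known to us, and the closest to ours, was sketched by Keller and Vossieck (\cite[3.2]{KV}, see also \cite{Ke1}) and completed by Letz and Sauter (\cite{LS}). It applies to all algebraic triangulated categories. We owe to it the plan of presenting complexes over $\Hcal$ as a quotient of complexes over a category of representatives. Applied to $\sD(\A)$, it has four ingredients:
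\begin{enumerate}
\item[(a)] a Frobenius category $\mathcal F$ whose stable category is $\sD(\A)$;
\item[(b)] a lifting of chain maps between arbitrary bounded complexes, obtained by resolving the source by complexes of injectives and assembling a system of higher homotopies (\cite[Section 3]{LS});
\item[(c)] a computation of the kernel of the quotient functor (\cite[Section 3]{LS});
\item[(d)] the equivalence between the stable category of $\mathcal F$ and the quotient of $\sD^b(\mathcal F)$ by the bounded complexes of projectives.
\end{enumerate}
Our proof does without (a), (c) and (d), and it needs (b) only when the source is a single object. The reason for the last saving is that we do not try to prove fullness directly. We ask instead that a morphism $U\lxr FX$ should lift along the functor $F$ \textit{with the lift of $U$ chosen freely}. This property passes to extensions of $U$ by the octahedral axiom, and it still forces $F$ to be a Verdier quotient (Lemma~\ref{lifting}). When $U$ is a single object, the lift is built from chain maps alone and there are no signs to check (Lemma~\ref{cycle}). The calculus of fractions takes the place of (a), and the total complex takes the place of (d).

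Several other ideas are borrowed. The lifting property is a triangulated form of Waldhausen's approximation property (\cite[Section 1.6]{Wal}, see also \cite{Cis}). For totalisation as an inverse to the equivalence in (d), see \cite[Appendix A]{Pos}. The dimension shift in Proposition~\ref{ff} is an easy case of the effaceability argument of \cite[3.1.16]{BBD}. Lemmas~\ref{heart} and~\ref{generator} overlap with \cite[Proposition 4.3, Lemmas 4.5 and 4.10]{PV}, and (i)$\Longrightarrow$(ii) is proved as in \cite{PV}. For (iii)$\Longrightarrow$(ii) we use, like \cite{PV}, an argument from \cite[Proposition 6.2]{Rick}. We combine it with Keller's extension of t-structures (\cite[6.1]{Ke2}, \cite{CLZ}), which replaces the appeal in \cite{PV} to the theory of silting complexes. All these steps are proved below; we quote only the textbook facts of Subsection~\ref{facts}.

\subsection{Structure of the paper}
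\textbf{Section 2} fixes the terminology. \textbf{Section 3} constructs a realisation functor for an arbitrary t-structure in $\sD(\A)$. \textbf{Section 4}, which does not depend on Section 3, contains four short lemmas on projective objects and t-structures. Theorem A is deduced in \textbf{Section 5}. Each of the last three sections opens with a summary.

\section{Preliminaries: fractions, t-structures and tilting objects}\label{sec prelim}

\subsection{Conventions and notation}
Subcategories are full and closed under isomorphisms. We write $\sC$, $\sK$ and $\sD$ for categories of complexes, homotopy categories and derived categories, and we regard $\sD^b(\A)$, $\sD^-(\A)$ and $\sD^+(\A)$ as subcategories of $\sD(\A)$. The standard t-structure is $(\bD^{\leq0},\bD^{\geq0})$, with truncations $\tau^{\leq n}$, $\tau^{\geq n}$ and cohomology functors $\mathsf H^n$. As in \cite{PV}, derived categories are understood to have $\Hom$-sets. The one auxiliary quotient that we form is shown to be equivalent to a bounded derived category, so it raises no further question of size.

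In a triangulated category, $\Ucal*\Vcal$ consists of the objects $X$ admitting a triangle $U\to X\to V\to U[1]$ with $U\in\Ucal$ and $V\in\Vcal$, and $\tria(\Ucal)$ is the smallest triangulated subcategory containing $\Ucal$. A triangulated category is \textbf{TR5} if it has set-indexed coproducts, and \textbf{TR5*} if it has set-indexed products. A \textbf{copower} $M^{(I)}$ is a coproduct of copies of $M$, and $\Add(M)$ consists of the summands of copowers of $M$. An object $P$ of an abelian category is a \textbf{generator} if $\Hom(P,-)$ is faithful.

\subsection{Standard facts}\label{facts}
We use the following; see \cite{Ver} and \cite[Section 1.3]{BBD}.
\begin{enumerate}
\item[(F1)] Let $\mathcal N$ be a thick subcategory of a triangulated category $\Kcal$, and let $S$ be the class of morphisms with cone in $\mathcal N$. Every morphism of $\Kcal/\mathcal N$ has the form $gs^{-1}$ with $s\in S$. A morphism $g$ of $\Kcal$ vanishes in $\Kcal/\mathcal N$ if and only if $gs=0$ for some $s\in S$. A triangle functor that vanishes on $\mathcal N$ induces a triangle functor on $\Kcal/\mathcal N$. This applies, in particular, to $\sK(\A)\lxr\sD(\A)$ and to $\sK^b(\A)\lxr\sD^b(\A)$.
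\item[(F2)] The operation $*$ is associative. The heart $\Hcal$ of a t-structure $(\mathbb T^{\leq0},\mathbb T^{\geq0})$ is abelian, and $\Hom(U,V[n])=0$ for $U,V\in\Hcal$ and $n<0$. A sequence $U'\to U\to U''$ in $\Hcal$ is short exact if and only if it extends to a triangle. Moreover, $\tria(\Hcal)=\bigcup_{m,n}\mathbb T^{\leq n}\cap\mathbb T^{\geq m}$.
\item[(F3)] (D\'evissage, by the five lemma.) Let $F$ be a triangle functor defined on $\tria(\Ucal)$ which is bijective on $\Hom(U,V[n])$ for all $U,V\in\Ucal$ and $n\in\mathbb Z$. Then $F$ is fully faithful, with essential image $\tria(F\Ucal)$.
\item[(F4)] If $P$ is a bounded above complex of projective objects of $\A$, then $\Hom_{\sK(\A)}(P,X)\cong\Hom_{\sD(\A)}(P,X)$ for every complex $X$. In particular, $\Hom_{\sD(\A)}(P,X[n])\cong\Hom_\A(P,\mathsf H^nX)$ for a projective object $P$.
\end{enumerate}

\subsection{Tilting objects}
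For an object $M$ of a triangulated category, $M^{\perp_{>0}}$ is the subcategory of objects $X$ with $\Hom(M,X[n])=0$ for all $n>0$. Other ranges of $n$ are indicated in the same way.

\begin{defn}\cite[Definitions 3.15, 4.1 and 4.15]{PV}
An object $M$ of $\sD(\A)$ is \textbf{tilting} if $(M^{\perp_{>0}},M^{\perp_{<0}})$ is a t-structure whose heart $\Hcal_M=M^{\perp_{\neq0}}$ contains $\Add(M)$. It is a \textbf{bounded} tilting object if, in addition, $\tria(\Hcal_M)=\sD^b(\A)$. A (bounded) \textbf{cotilting} object of $\sD(\A)$ is a (bounded) tilting object of $\sD(\A)^{op}=\sD(\A^{op})$, and its heart is the corresponding subcategory of $\sD(\A)$. A triangle equivalence $\sD(\B)\lxr\sD(\A)$ is \textbf{restrictable} if it induces an equivalence $\sD^b(\B)\lxr\sD^b(\A)$.
\end{defn}

By the last formula of (F2), this is the notion of boundedness used in \cite{PV}.

\section{Realisation functors}\label{sec real}
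Throughout this section, $\A$ is any abelian category and $\Hcal$ is the heart of any t-structure in $\sD(\A)$. The construction has three steps.\medskip

\textbf{Subsection 3.1: The lifting property}
\begin{itemize}
\item We give a criterion, which can be checked on generators, for a triangle functor to be a Verdier quotient (Lemma~\ref{lifting}).
\end{itemize}

\textbf{Subsection 3.2: Double complexes}
\begin{itemize}
\item We lift a single cycle (Lemma~\ref{cycle}) and deduce that $\sD^b(\Hcal)$ is a quotient of a homotopy category of double complexes (Proposition~\ref{quotient}).
\end{itemize}

\textbf{Subsection 3.3: Total complexes}
\begin{itemize}
\item We show that totalisation descends to this quotient (Theorem~\ref{real}).
\end{itemize}

\subsection{The lifting property}

\begin{defn}
Let $F\colon\Kcal\lxr\Lcal$ be a triangle functor. Given $X$ in $\Kcal$, a morphism $u\colon U\lxr FX$ \textbf{lifts} along $F$ if there are a morphism $g\colon Y\lxr X$ and an isomorphism $\alpha\colon FY\lxr U$ with $Fg=u\alpha$. An object $U$ of $\Lcal$ is \textbf{liftable} if, for every $X$, every morphism $U\lxr FX$ lifts.
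\end{defn}

\begin{lem}\label{lifting}
Let $F\colon\Kcal\lxr\Lcal$ be a triangle functor.
\begin{enumerate}
\item The liftable objects form a triangulated subcategory of $\Lcal$.
\item If all objects of $\Lcal$ are liftable, then $F$ induces a triangle equivalence $\Kcal/\Ker F\lxr\Lcal$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Consider a triangle $U\xrightarrow{u}FX\xrightarrow{v}V\to U[1]$. Each of $u$ and $v$ determines it up to an isomorphism which is the identity on $FX$. Since $F$ preserves triangles, $u$ lifts if and only if
\begin{equation}\label{colift}
v=\beta\circ Fp\quad\text{for some morphism $p\colon X\lxr X'$ and some isomorphism $\beta\colon FX'\lxr V$.}
\end{equation}
The class of liftable objects contains $0$ and is closed under isomorphisms and shifts. Suppose that $U'\xrightarrow{a}U\to U''\to U'[1]$ is a triangle with $U'$ and $U''$ liftable, and let $u$ and $v$ be as above. As $ua$ lifts, there is a triangle
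\[
U'\xrightarrow{\ ua\ }FX\xrightarrow{\ Fp\ }FX'\lxr U'[1].
\]
The octahedral axiom for the composite $ua$ yields a triangle
\[
U''\lxr FX'\xrightarrow{\ w\ }V\lxr U''[1]\qquad\text{with } v=w\circ Fp.
\]
Its first morphism lifts, so $w=\beta\circ Fp'$ with $\beta$ invertible, by \eqref{colift}. Thus $v=\beta\circ F(p'p)$, and $u$ lifts.

(ii) Lifting $U\lxr F0$ shows that the induced functor is essentially surjective. Given $f\colon FX\lxr FX'$, lift $(1,f)\colon FX\lxr F(X\oplus X')$ to $(s,g)\colon Y\lxr X\oplus X'$. Then $Fs$ is invertible and $f=Fg\circ(Fs)^{-1}$, which proves fullness. For faithfulness, by (F1) it suffices to consider a morphism $g$ of $\Kcal$ with $Fg=0$. Choose a triangle $W\xrightarrow{j}X\xrightarrow{g}X'\to W[1]$. Then $Fj$ has a section $FX\lxr FW$, which lifts to some $t\colon Y\lxr W$. Now $F(jt)$ is invertible and $g\circ jt=0$, so $g$ vanishes in $\Kcal/\Ker F$.
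\end{proof}

\subsection{Double complexes}
Let $\Ecal$ be the subcategory of $\sC(\A)$ formed by the complexes which, as objects of $\sD(\A)$, belong to $\Hcal$. Its morphisms are actual chain maps, not homotopy classes. It is additive, it is closed under quasi-isomorphisms, and it contains all acyclic complexes. The canonical functor $\Ecal\lxr\Hcal$ is the identity on objects. Applied termwise, it gives a triangle functor
\[
q\colon\sK^b(\Ecal)\lxr\sK^b(\Hcal).
\]
An object $X$ of $\sK^b(\Ecal)$ is a double complex over $\A$, given by finitely many non-zero columns $X^i\in\Ecal$ and chain maps $\partial=\partial^i\colon X^i\lxr X^{i+1}$ with $\partial^2=0$. We write $\Sigma$ for the shift of complexes over $\Ecal$ or $\Hcal$, and keep $[1]$ for the shift of complexes over $\A$.

For $E$ in $\sC(\A)$, let $CE$ be the mapping cone of the identity of $E$. It is acyclic, and there is a natural exact sequence
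\[
0\lxr E\xrightarrow{\ \iota\ }CE\lxr E[1]\lxr0.
\]
A chain map out of $E$ is null-homotopic if and only if it factors through $\iota$. Splicing these sequences for $E,E[1],E[2],\dots$ gives a complex over $\sC(\A)$, functorial in $E$,
\[
J(E)=\big(E\lxr CE\lxr C(E[1])\lxr C(E[2])\lxr\cdots\big),\qquad J^0(E)=E.
\]
Its differential in degree $k\geq0$ is the composite
\[
J^k(E)\xrightarrow{\ \pi_k\ }E[k]\xrightarrow{\ \iota\ }C(E[k])=J^{k+1}(E),
\]
where $\pi_k$ is the cokernel of the preceding differential (so $\pi_0$ is the identity).

\begin{lem}\label{cycle}
Every object $U$ of $\Hcal$, viewed in $\sK^b(\Hcal)$ as a complex concentrated in degree zero, is liftable along $q$.
\end{lem}
\begin{proof}
A morphism $U\lxr qX$ is represented by a morphism $u\colon U\lxr X^0$ of $\Hcal$ with $\partial u=0$. We claim that for every $k\geq0$ there are a quasi-isomorphism $s\colon E\lxr U$ and a commutative diagram in $\sC(\A)$
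\[
\xymatrix{E\ar[r]\ar[d]^{g^0}&J^1(E)\ar[r]\ar[d]^{g^1}&\cdots\ar[r]&J^k(E)\ar[d]^{g^k}\\
X^0\ar[r]^{\partial}&X^1\ar[r]^{\partial}&\cdots\ar[r]^{\partial}&X^k}
\]
such that $g^0=us$ in $\Hcal$. For $k=0$, write $u$ as a fraction $g^0s^{-1}$.

Suppose that the diagram is given for some $k$. Since $\partial^2=0$, we have $\partial g^k=h\pi_k$ for a chain map $h\colon E[k]\lxr X^{k+1}$. This map vanishes in $\sD(\A)$: for $k=0$ it equals $\partial us$, and for $k>0$ we apply (F2) to the objects $E$ and $X^{k+1}$ of $\Hcal$. By (F1), there is a quasi-isomorphism $t\colon E'\lxr E$ such that $h\circ t[k]$ is null-homotopic. Hence $h\circ t[k]=g^{k+1}\iota$ for some chain map $g^{k+1}\colon J^{k+1}(E')\lxr X^{k+1}$, and
\[
\partial\circ g^kJ^k(t)=h\circ t[k]\circ\pi_k=g^{k+1}\circ\iota\pi_k.
\]
Replacing $E$, $s$ and $g^i$ ($i\leq k$) by $E'$, $st$ and $g^iJ^i(t)$, we obtain the claim for $k+1$.

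Now choose $k$ with $X^{k+1}=0$, and let $Y$ be the top row of the diagram, extended by zero. Then $Y$ lies in $\sK^b(\Ecal)$, and the $g^i$ define a morphism $g\colon Y\lxr X$. The columns $Y^i$ with $i\neq0$ are acyclic, so they are zero objects of $\Hcal$. Therefore $s$ defines an isomorphism $\alpha\colon qY\lxr U$, and $qg=u\alpha$.
\end{proof}

\begin{prop}\label{quotient}
The composite $F\colon\sK^b(\Ecal)\xrightarrow{q}\sK^b(\Hcal)\to\sD^b(\Hcal)$ induces a triangle equivalence $\sK^b(\Ecal)/\Ker F\lxr\sD^b(\Hcal)$.
\end{prop}
\begin{proof}
The category $\sK^b(\Hcal)$ is generated, as a triangulated category, by the complexes concentrated in degree zero. By Lemmas~\ref{cycle} and~\ref{lifting}(i), all its objects are liftable along $q$. A morphism $U\lxr FX$ in $\sD^b(\Hcal)$ is a fraction $us^{-1}$ with $u\colon U'\lxr qX$ in $\sK^b(\Hcal)$, and a lift of $u$ along $q$ is a lift of $us^{-1}$ along $F$. Thus Lemma~\ref{lifting}(ii) applies to $F$.
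\end{proof}

\subsection{Total complexes}
The total complex of $X\in\sK^b(\Ecal)$ is the finite sum $\bigoplus_iX^i[-i]$, with $\partial$ added to its differential. This construction preserves shifts, mapping cones and homotopies. Hence it defines a triangle functor $\Tot\colon\sK^b(\Ecal)\lxr\sD(\A)$.

\begin{thm}\label{real}
There is a triangle functor $\real\colon\sD^b(\Hcal)\lxr\sD(\A)$ with $\real\circ F\cong\Tot$. Its restriction to $\Hcal$ is isomorphic to the inclusion of $\Hcal$ in $\sD(\A)$.
\end{thm}
\begin{proof}
By Proposition~\ref{quotient} and (F1), the functor exists provided that $\Tot X=0$ whenever $qX$ is an exact complex over $\Hcal$. For such an $X$, let $X^{\geq i}$ be the subcomplex $X^i\to X^{i+1}\to\cdots$ and put $Z_i=\Tot(\Sigma^iX^{\geq i})$. The termwise split inclusions $X^{\geq i+1}\subseteq X^{\geq i}$ give triangles in $\sD(\A)$
\[
Z_i\xrightarrow{\ p_i\ }X^i\xrightarrow{\ e_i\ }Z_{i+1}\lxr Z_i[1]\qquad\text{with } p_{i+1}e_i=\pm\partial^i.
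\]
We show by descending induction that $Z_i$ lies in $\Hcal$ and that $p_i$ is a kernel of $\partial^i$ in $\Hcal$. For large $i$ all the objects are zero. If the assertion holds for $i+1$, then $e_i$ is an epimorphism in $\Hcal$ because $qX$ is exact, and it has the same kernel as $\partial^i$. By (F2), the triangle identifies $p_i$ with this kernel. For $i\ll0$ we conclude that $(\Tot X)[i]=Z_i$ is a subobject of $X^i=0$.

For $E$ in $\Ecal$, the isomorphism $\real\circ F\cong\Tot$ gives an isomorphism $\real(E)\cong E$ which is natural with respect to chain maps. Every morphism of $\Hcal$ is a fraction of chain maps in $\Ecal$, so this isomorphism is natural on $\Hcal$.
\end{proof}

\section{Tilting t-structures}\label{sec tilt}
We now collect what is needed about tilting objects. The cotilting versions will follow by duality.\medskip

\textbf{Subsection 4.1: Tilting objects and projective generators}
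\begin{itemize}
\item We pass from tilting objects to projective generators (Lemma~\ref{heart}) and back (Lemma~\ref{generator}).
\end{itemize}

\textbf{Subsection 4.2: From bounded to unbounded derived categories}
\begin{itemize}
\item We recognise bounded complexes of projectives (Lemma~\ref{finite}) and extend t-structures from $\sD^b(\A)$ to $\sD(\A)$ (Lemma~\ref{extend}). These two lemmas are used only for (iii)$\Longrightarrow$(ii).
\end{itemize}

\subsection{Tilting objects and projective generators}

\begin{lem}\label{heart}
Suppose that $\sD(\A)$ is TR5, and let $M$ be a tilting object. For each $U$ in $\Hcal_M$ there is an exact sequence $0\to U'\to P\to U\to0$ in $\Hcal_M$ such that $P$ is projective in $\Hcal_M$ and $\Hom_{\sD(\A)}(P,V[n])=0$ for all $V\in\Hcal_M$ and $n\neq0$.
\end{lem}
\begin{proof}
Let $I=\Hom(M,U)$ and $P=M^{(I)}\in\Hcal_M$. Complete the canonical morphism to a triangle $U'\to P\to U\to U'[1]$. Since $\Hom(M,P)\lxr\Hom(M,U)$ is surjective, the long exact sequence shows that $U'\in M^{\perp_{\neq0}}=\Hcal_M$. By (F2) we obtain the short exact sequence. For $V\in\Hcal_M$ and $n\neq0$ we have $\Hom(P,V[n])=\Hom(M,V[n])^I=0$. The case $n=1$ and (F2) show that $P$ is projective.
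\end{proof}

\begin{lem}\label{generator}
Let $\B$ be an abelian category with a projective generator $P$, and let $\Tcal$ be $\sD(\B)$ or $\sD^b(\B)$.
\begin{enumerate}
\item The standard t-structure of $\Tcal$ is $(P^{\perp_{>0}},P^{\perp_{<0}})$.
\item If all copowers of $P$ exist in $\Tcal$, then they lie in $\B$. In this case $\B$ has coproducts and enough projectives, and its projective objects are those of $\Add(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By (F4), $\Hom_\Tcal(P,X[n])=0$ if and only if $\mathsf H^nX=0$.

(ii) The copower $P^{(I)}$ represents the functor $X\mapsto\Hom_\B(P,\mathsf H^0X)^I$ on $\Tcal$. This functor vanishes on $\bD^{\geq1}$, so $P^{(I)}\in\bD^{\leq0}$. Hence $Q=\mathsf H^0(P^{(I)})$ represents its restriction $\Hom_\B(P,-)^I$ to $\B$, which is exact. Thus $Q$ is projective, and by (F4) it represents the same functor on $\Tcal$ as $P^{(I)}$. It follows that $P^{(I)}\cong Q$.

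As $P$ is a generator, every object of $\B$ is the cokernel of a morphism between copowers of $P$. This gives the assertions on projectives. It also gives coproducts, namely the cokernels of coproducts of such morphisms.
\end{proof}

\subsection{From bounded to unbounded derived categories}

\begin{lem}\textnormal{(compare \cite[Proposition 6.2]{Rick})}\label{finite}
Let $\A$ be an abelian category with coproducts and enough projectives. An object $X$ of $\sD^b(\A)$ is isomorphic to a bounded complex of projectives if and only if, for each $Y$ in $\sD^b(\A)$, we have $\Hom(X,Y[n])=0$ for $n\gg0$.
\end{lem}
\begin{proof}
The condition is necessary by (F4). Conversely, we may assume that $X$ is a bounded above complex of projectives. Let $c_n\colon X^{-n}\lxr Y_n$ be the cokernel of $d^{-n-1}$, and put $Y=\bigoplus_{n\geq0}Y_n\in\A$. Choose $n$ so large that $\Hom(X,Y[n])=0$ and $X\in\bD^{\geq-n}$. By (F4), the chain map $X\lxr Y_n[n]$ given by $c_n$ is null-homotopic, that is, $c_n$ factors through $d^{-n}$. Since $c_n$ is an epimorphism, the induced map $Y_n\lxr X^{-n+1}$ is a split monomorphism. So $Y_n$ is projective, and $X$ is isomorphic to the bounded complex of projectives $Y_n\to X^{-n+1}\to X^{-n+2}\to\cdots$.
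\end{proof}

\begin{lem}\textnormal{(compare \cite[6.1]{Ke2}, \cite{CLZ})}\label{extend}
Let $\Ucal$ and $\Vcal$ be extension-closed subcategories of $\sD(\A)$ with $\Ucal[1]\subseteq\Ucal$ and $\Vcal[-1]\subseteq\Vcal$. Suppose that, for some $m\geq1$,
\[
\bD^{\leq-m}\subseteq\Ucal\subseteq\sD^-(\A)\qquad\text{and}\qquad\bD^{\geq m}\subseteq\Vcal\subseteq\sD^+(\A).
\]
If $(\Ucal\cap\sD^b(\A),\Vcal[1]\cap\sD^b(\A))$ is a t-structure in $\sD^b(\A)$, then $(\Ucal,\Vcal[1])$ is a t-structure in $\sD(\A)$ with the same heart.
\end{lem}
\begin{proof}
The required triangles exist because
\[
\sD(\A)=\bD^{\leq-m}*\sD^b(\A)*\bD^{\geq m}\subseteq\Ucal*(\Ucal*\Vcal)*\Vcal=\Ucal*\Vcal.
\]
Given $X\in\Ucal$ and $Y\in\Vcal$, choose $k\geq m$ with $X\in\bD^{\leq k}$ and $Y\in\bD^{\geq-k}$. Since $\tau^{\leq-k-1}X\in\Ucal$, the object $X'=\tau^{\geq-k}X$ lies in $\Ucal*\Ucal[1]\subseteq\Ucal$. Likewise $Y'=\tau^{\leq k}Y$ lies in $\Vcal[-1]*\Vcal\subseteq\Vcal$. Both belong to $\sD^b(\A)$, so by adjunction $\Hom(X,Y)\cong\Hom(X',Y)\cong\Hom(X',Y')=0$. The hearts agree because $\Ucal\cap\Vcal[1]\subseteq\sD^b(\A)$.
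\end{proof}

\section{Derived equivalences}\label{sec equiv}
It remains to put the two preceding sections together.\medskip

\textbf{Subsection 5.1: Tilting equivalences}
\begin{itemize}
\item We show that the realisation functor of a tilting object is fully faithful (Proposition~\ref{ff}).
\end{itemize}

\textbf{Subsection 5.2: The derived Morita theorem}
\begin{itemize}
\item We prove Theorem A (Theorem~\ref{main}).
\end{itemize}

\subsection{Tilting equivalences}

\begin{prop}\label{ff}
Suppose that $\sD(\A)$ is TR5, and let $M$ be a tilting object. Then $\real\colon\sD^b(\Hcal_M)\lxr\sD(\A)$ is fully faithful, with essential image $\tria(\Hcal_M)$.
\end{prop}
\begin{proof}
Fix $V\in\Hcal_M$. By (F3) and Theorem~\ref{real}, it is enough to show that the map
\[
\rho^n_U\colon\Hom_{\sD^b(\Hcal_M)}(U,\Sigma^nV)\lxr\Hom_{\sD(\A)}(\real U,(\real V)[n])\cong\Hom_{\sD(\A)}(U,V[n])
\]
is bijective for all $U\in\Hcal_M$ and $n\in\mathbb Z$. Both sides vanish for $n<0$, and the case $n=0$ is part of Theorem~\ref{real}. Let $n\geq1$, and take $0\to U'\to P\to U\to0$ as in Lemma~\ref{heart}. This sequence gives a triangle in $\sD^b(\Hcal_M)$ and, since $\real$ is a triangle functor, the maps $\rho$ form a morphism of long exact sequences. The source of $\rho^n_P$ is zero because $P$ is projective, and its target is zero by Lemma~\ref{heart}. Hence $\rho^n_U$ is the map induced on cokernels by $\rho^{n-1}_P$ and $\rho^{n-1}_{U'}$. These are bijective by induction on $n$, and therefore so is $\rho^n_U$.
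\end{proof}

\subsection{The derived Morita theorem}

\begin{thm}\label{main}
Let $\A$ be an abelian category whose derived category is TR5 (respectively, TR5*), and let $\B$ be an abelian category with a projective generator (respectively, an injective cogenerator). Each of the following conditions implies the next.
\begin{enumerate}
\item Some triangle equivalence $\sD(\B)\lxr\sD(\A)$ is restrictable.
\item $\B$ is equivalent to the heart $\Hcal_M$ of a bounded tilting (respectively, cotilting) object $M$ of $\sD(\A)$.
\item $\sD^b(\B)$ and $\sD^b(\A)$ are triangle equivalent.
\end{enumerate}
If $\A$ also has a projective generator (respectively, an injective cogenerator), then \textnormal{(iii)} implies \textnormal{(ii)}.
\end{thm}
\begin{proof}
The cotilting statement is the tilting statement for $\A^{op}$ and $\B^{op}$. So assume that $\sD(\A)$ is TR5 and that $P$ is a projective generator of $\B$.

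(i)$\Longrightarrow$(ii): Let $\Phi$ be a restrictable equivalence. Then $\sD(\B)$ is TR5, and by Lemma~\ref{generator} the object $P$ is tilting in $\sD(\B)$, with heart $\B$. Hence $M=\Phi(P)$ is tilting, with heart $\Phi(\B)\cong\B$. It is bounded since $\tria(\Phi(\B))=\Phi(\sD^b(\B))=\sD^b(\A)$.

(ii)$\Longrightarrow$(iii): By Proposition~\ref{ff}, there are triangle equivalences
\[
\sD^b(\B)\cong\sD^b(\Hcal_M)\cong\tria(\Hcal_M)=\sD^b(\A).
\]

(iii)$\Longrightarrow$(ii): Let $G$ be a projective generator of $\A$, let $\phi\colon\sD^b(\B)\lxr\sD^b(\A)$ be a triangle equivalence, and put $M=\phi(P)$. By (F4), the objects $P$ and $G$ satisfy the vanishing condition of Lemma~\ref{finite}. This condition is invariant under triangle equivalences, so it also holds for $M$ and $\phi^{-1}(G)$.

By Lemma~\ref{generator}(ii), $\A$ has coproducts and enough projectives. By Lemma~\ref{finite}, we may therefore assume that $M$ is a complex of projectives concentrated in degrees strictly between $-m$ and $m$, for some $m\geq1$. A termwise copower of $M$ is a complex of the same kind, and by (F4) it is a copower in $\sD(\A)$. Thus $\Add(M)\subseteq\sD^b(\A)$, and all copowers of $P$ exist in $\sD^b(\B)$. Lemma~\ref{generator}(ii) now shows that $\Add(M)\subseteq\phi(\B)$ and that Lemma~\ref{finite} applies to $\B$. So $\phi^{-1}(G)$ is isomorphic to a bounded complex over $\Add(P)$, and $G$ lies in the thick subcategory generated by $\Add(M)$.

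We check the hypotheses of Lemma~\ref{extend} for $\Ucal=M^{\perp_{>0}}$ and $\Vcal=M^{\perp_{\leq0}}$. The closure properties are clear, and (F4) gives $\bD^{\leq-m}\subseteq\Ucal$ and $\bD^{\geq m}\subseteq\Vcal$. For $X\in\Ucal$, the objects $N$ with $\Hom(N,X[n])=0$ for $n\gg0$ form a thick subcategory containing $\Add(M)$. It contains $G$, so $X\in\sD^-(\A)$ by (F4). The same argument with $n\ll0$ gives $\Vcal\subseteq\sD^+(\A)$. Finally, by Lemma~\ref{generator}(i), the restriction of $(\Ucal,\Vcal[1])$ to $\sD^b(\A)$ is the image under $\phi$ of the standard t-structure.

We conclude that $(M^{\perp_{>0}},M^{\perp_{<0}})$ is a t-structure in $\sD(\A)$ with heart $\phi(\B)\cong\B$. This heart contains $\Add(M)$, and $\tria(\phi(\B))=\sD^b(\A)$. Hence $M$ is a bounded tilting object.
\end{proof}

\end{document}
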